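# A short proof of finite controllability for shy existential rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of ontologies is finitely controllable if every union of Boolean conjunctive queries that holds in all finite models of a database and an ontology of the class also holds in their infinite models. Amendola, Leone and Manna established this property for shy existential rules, by a reduction to a difficult theorem of Gogacz and Marcinkowski on joinless rules. We give a direct and elementary proof that uses no external result. The finite model is a chase, in the style of Rosati, whose nulls are coloured trees of bounded depth. Once these trees are pruned to the few colours used by a match of the query, one induction carries the match into every other model. A variant of the same induction reproves the theorem of Gogacz and Marcinkowski.

## 1 Introduction

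Given a database $D$, an ontology $\Sigma$ and a Boolean query $q$, *ontology-based query answering* is the task of deciding whether $q$ holds in every model of $D\cup\Sigma$, written $D\cup\Sigma\models q$. Since databases are finite, it is just as natural to ask whether $q$ holds in every finite model, written $D\cup\Sigma\models_{\mathsf{fin}}q$. A class of ontologies for which the two questions always have the same answer is called *finitely controllable* (Rosati 2006).

For existential rules, this property is known for the five basic Datalog$^\pm$ classes. Weakly-acyclic ontologies have finite universal models (Fagin et al. 2005). Linear and guarded ontologies were treated by Rosati (2006) and Bárány et al. (2014), and sticky ones by Gogacz and Marcinkowski (2017). The remaining class, $\mathsf{shy}$ (Leone et al. 2012), contains both Datalog and the linear rules. It is the subject of the following theorem.

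**Theorem 1.1** (Amendola et al. 2017). *Let $\Sigma$ be a shy ontology. For every database $D$ and every union of Boolean conjunctive queries $q$, we have $D\cup\Sigma\models q$ if and only if $D\cup\Sigma\models_{\mathsf{fin}}q$.*

The original proof rewrites the database, the ontology and the query into a canonical form and discards the rules with joins. It then applies the finite controllability of joinless rules (Gogacz and Marcinkowski 2017), and repairs the resulting model by renaming terms along a propagation ordering. Most of the difficulty lies in the joinless theorem, whose proof takes up twelve sections of the full version of that paper.

Our contribution is a proof that needs neither the reduction nor the joinless theorem. In Section 3 we define a finite model, the *truncated chase*, for an arbitrary ontology, and prove two lemmas about pruning its nulls. In Section 4 we show that, for shy ontologies, this model satisfies no small query other than the entailed ones. These two sections form the whole proof, which does not even use the universality of the chase. Section 5 is an addition showing that the same tools cover sticky, and hence joinless, ontologies.

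## 2 Ontology-based query answering

***Basics.*** A *term* is a constant, a null or a variable. An *atom* has the form $\alpha=p(t_1,\dots,t_r)$, and its term $\alpha[l]=t_l$ is said to occur at *position* $p[l]$. Maps on terms act on atoms argument by argument. A *homomorphism* from a set of atoms $A$ to a set of atoms $B$ is a map $h$ on terms that fixes every constant and satisfies $h(A)\subseteq B$. An *instance* is a set of atoms without variables, and a *database* is a finite instance without nulls.

***Syntax.*** A *rule* $\rho$ is a sentence $\forall\mathbf X\forall\mathbf Y(\phi(\mathbf X,\mathbf Y)\to\exists\mathbf Z\,\alpha(\mathbf X,\mathbf Z))$. Here $body(\rho)=\phi$ is a conjunction of atoms, viewed as a set, and $head(\rho)=\alpha$ is an atom. The variables $\mathbf Z$ are *existential*. The body variables that also occur in the head form the *frontier*, which we list in a fixed order. An *ontology* is, as usual, a finite set of rules, and we rename variables so that no two rules share one. A *union of Boolean conjunctive queries* (UBCQ) is a finite disjunction of existentially closed conjunctions of atoms. Rules and queries may contain constants and repeated variables.

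***Semantics.*** An instance $I$ satisfies $\rho$ if every homomorphism $h$ from $body(\rho)$ to $I$ can be extended to the existential variables so that $h(head(\rho))\in I$. A *model* of $D\cup\Sigma$ is an instance that contains $D$ and satisfies all rules of $\Sigma$. An instance satisfies a UBCQ if some disjunct has a homomorphism to it.

***Shyness*** (Leone et al. 2012)***.*** Let $Z$ be an existential variable of $\Sigma$. A body variable of a rule is *attacked* by $Z$ if all its occurrences in that body are at positions invaded by $Z$. The positions *invaded* by $Z$ form the least set containing every position at which some rule head has either $Z$ or a variable attacked by $Z$. The ontology $\Sigma$ is *shy* if each of its rules satisfies two conditions:

- **(S1)** A variable that occurs in two different body atoms is attacked by no existential variable.
- **(S2)** Two frontier variables that occur in two different body atoms are not attacked by the same existential variable.

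## 3 The truncated chase

Throughout this section we fix a database $D$, an arbitrary ontology $\Sigma$ and an integer $n\ge1$. Later, $n$ will bound the number of variables of the query.

### 3.1 Overview

We name each null by a tree that records its last $n$ generations of ancestors. The root carries a number, its *colour*, that occurs nowhere else in the tree.

For example, take $D=\{e(a,b)\}$, the single rule $e(X,Y)\to\exists Z\,e(Y,Z)$, and $n=2$. Writing colours as subscripts, the nulls are

$$t_1=Z_0(b),\quad t_2=Z_1(Z_0(b)),\quad t_3=Z_2(Z_1(Z_0)),\quad t_4=Z_0(Z_2(Z_1)),\quad t_5=Z_1(Z_0(Z_2)).$$

The next null is $t_3$ again. We obtain a finite model consisting of the path $a,b,t_1,t_2,t_3$ and the cycle $t_3,t_4,t_5,t_3$.

A match of a query with two variables uses at most two root colours, say $0$ and $1$. Prune every tree below the nodes of any other colour, so that $t_3$ becomes the leaf $Z_2$. The match does not use this term, so we may let each atom interpret it independently. This cuts the cycle, and what remains maps into every model. The general proof follows the same pattern.

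### 3.2 Formal construction and properties

*Trees* are defined inductively. A constant is a tree with one node. If $Z$ is an existential variable, $k\in\mathbb N$, and $t_1,\dots,t_m$ are trees with $m\ge0$, then $Z_k(t_1,\dots,t_m)$ is a tree. Its root has label $Z_k$ and *colour* $k$, and we call $Z$ the *origin* of the tree. Roots have depth $0$, and $t|_d$ denotes $t$ with all nodes of depth greater than $d$ removed.

We identify the non-constant trees with distinct nulls. A tree *occurs* in an atom only when it is one of its arguments; being a subtree of an argument does not count.

Let $\rho$ be a rule with frontier $X_1,\dots,X_m$, and let $h$ map its body variables to trees. The *colour of* $(\rho,h)$ is the least $k\in\mathbb N$ that is not the colour of any node of $h(X_1)|_{n-1},\dots,h(X_m)|_{n-1}$. We extend $h$ to a map $\hat h$ by setting, for each existential variable $Z$ of $\rho$,

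$$\hat h(Z)=Z_k\big(h(X_1)|_{n-1},\dots,h(X_m)|_{n-1}\big).$$

**Definition 3.1 (Truncated chase).** Start with a list of the atoms of $D$. As long as there are a rule $\rho\in\Sigma$ and a homomorphism $h$ from $body(\rho)$ to the listed atoms such that $\hat h(head(\rho))$ is not listed, append this atom, and say that it is *produced by* $(\rho,h)$. We denote the resulting list by $\alpha_1,\alpha_2,\dots$ and its set of atoms by $M$.

**Proposition 3.1.** *The procedure stops, and $M$ is a finite model of $D\cup\Sigma$. In each tree occurring in $M$, no colour is repeated along a branch.*

*Proof.* Let $w\ge1$ bound the size of the frontiers, and put $s=1+w+\dots+w^n$. By induction, each tree created has depth at most $n$ and at most $w$ children per node, hence at most $s$ nodes. The colour of its root is the least one missing from at most $s-1$ other nodes, so it is less than $s$. Thus, with $c$ constants and $e$ existential variables in $D\cup\Sigma$, at most $(c+es+1)^s$ trees can arise, and the procedure stops. When it does, every rule is satisfied.

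The last claim also follows by induction: truncation only removes nodes, and the colour of a new root differs from all colours below it. ∎

### 3.3 Pruning

Fix a set $K$ of at most $n$ colours. Call a tree *pinned* if it is a constant or the colour of its root is in $K$.

**Definition 3.2 (Pruning).** The map $\pi$ fixes the constants, and

$$\pi\big(Z_k(t_1,\dots,t_m)\big)=\begin{cases}Z_k\big(\pi(t_1),\dots,\pi(t_m)\big)&\text{if }k\in K,\\ Z_k&\text{otherwise.}\end{cases}$$

In other words, a node survives exactly when the colours of all its proper ancestors are in $K$. Pruning preserves the label of the root, so $\pi(t)$ is pinned if and only if $t$ is.

The key observation is that whatever truncation removes from a pinned null, pruning would have removed anyway.

**Lemma 3.1.** *Let $\rho$ have frontier $X_1,\dots,X_m$, let $h$ be a homomorphism from $body(\rho)$ to $M$, and suppose that the colour $k$ of $(\rho,h)$ is in $K$. Then, for each existential variable $Z$ of $\rho$,*

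$$\pi(\hat h(Z))=Z_k\big(\pi(h(X_1)),\dots,\pi(h(X_m))\big).$$

*Proof.* It suffices to show that $\pi(t|_{n-1})=\pi(t)$ for each $t=h(X_l)$. This can fail only if a node of depth $n$ in $t$ survives pruning. Such a node has $n$ proper ancestors, all with colours in $K$. These colours are pairwise distinct by Proposition 3.1. They also differ from $k$, because the ancestors lie in $t|_{n-1}$. Hence $|K|\ge n+1$, a contradiction. ∎

Consequently, a pruned pinned null determines the pruned atom that introduces it. We use this fact in the following form. Call $\alpha_i$ *new* if $\pi(\alpha_i)\neq\pi(\alpha_j)$ for all $j<i$.

**Lemma 3.2.** *Let $\alpha_i$ be new and produced by $(\rho,h)$, and let $Z$ be an existential variable of $\rho$ such that $\hat h(Z)$ is pinned. Then $\pi(\hat h(Z))$ occurs in no $\pi(\alpha_j)$ with $j<i$.*

*Proof.* Suppose otherwise, and take the least such $j$. Then $\alpha_j$ contains a null $t$ with $\pi(t)=\pi(\hat h(Z))$, so $\alpha_j$ is produced by some $(\rho',h')$. The values of $h'$ on the frontier occur in atoms that precede $\alpha_j$, so by minimality $t$ is not one of them. Thus $t=\hat h'(Z')$ for an existential variable $Z'$ of $\rho'$.

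Comparing root labels gives $Z'=Z$, hence $\rho'=\rho$, and shows that $(\rho,h)$ and $(\rho,h')$ have the same colour $k\in K$. By Lemma 3.1, comparing the subtrees of the roots shows that $\pi\circ h$ and $\pi\circ h'$ agree on the frontier. By Lemma 3.1 again, $\pi\circ\hat h$ and $\pi\circ\hat h'$ agree on all existential variables of $\rho$. Therefore $\pi(\alpha_j)=\pi(\alpha_i)$, which is impossible since $\alpha_i$ is new. ∎

## 4 Finite controllability of shy ontologies

We keep the notation of Section 3 and now assume that $\Sigma$ is shy. We first check that shyness restricts the joins in $M$ just as it does in the ordinary chase. We then map the pruned atoms of $M$ into an arbitrary model.

### 4.1 Joins in the truncated chase

**Lemma 4.1.** *Let $\rho\in\Sigma$, and let $h$ be a homomorphism from $body(\rho)$ to $M$.*

1. *If $X$ occurs in two different body atoms, then $h(X)$ is a constant.*
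2. *If $X$ and $Y$ are frontier variables, and $h(X)$ and $h(Y)$ are nulls with the same origin, then some body atom contains both $X$ and $Y$.*

*Proof.* We claim that a null of origin $Z$ occurs in $\alpha_i$ only at positions invaded by $Z$, and argue by induction on $i$. Atoms of $D$ contain no nulls. In a produced atom, such a null is the value either of $Z$ or of a frontier variable. In the latter case, the null occurs in earlier atoms at all body positions of that variable, so the variable is attacked by $Z$. In both cases the head position is invaded by $Z$.

By the claim, a variable that $h$ sends to a null of origin $Z$ is attacked by $Z$. The two statements now follow from (S1) and (S2), respectively. ∎

### 4.2 Mapping pruned atoms into a model

Each pruned atom will receive its own homomorphism, and these homomorphisms will be required to agree only on pinned terms.

**Lemma 4.2.** *Let $I$ be any model of $D\cup\Sigma$. There are a map $f$ that fixes the constants and, for each $i$, a homomorphism $g_i$ from $\{\pi(\alpha_i)\}$ to $I$, such that $g_i$ agrees with $f$ on the pinned terms of $\pi(\alpha_i)$.*

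*Proof.* We define $g_i$ by induction on $i$ and extend $f$ along the way. After stage $i$, the domain of $f$ consists of the constants and the pinned terms of $\pi(\alpha_1),\dots,\pi(\alpha_i)$.

If $\alpha_i\in D$, let $g_i$ be the identity. If $\pi(\alpha_i)=\pi(\alpha_j)$ for some $j<i$, let $g_i=g_j$. In the remaining case, $\alpha_i$ is new and is produced by some $(\rho,h)$, of colour $k$. We replay this rule application in $I$.

*The body.* Each $\beta\in body(\rho)$ satisfies $h(\beta)=\alpha_j$ for some $j<i$; write $g_\beta$ for this $g_j$. Let $\mu$ fix the constants, and put

$$\mu(X)=g_\beta(\pi(h(X)))\qquad\text{for each variable }X\text{ of }\beta. \tag{1}$$

This does not depend on $\beta$. Indeed, if $X$ occurs in two body atoms, then $h(X)$ is a constant by Lemma 4.1(1), and both atoms give $\mu(X)=h(X)$. Moreover, $\mu(\beta)=g_\beta(\pi(h(\beta)))\in I$ for every $\beta$. Since $I$ satisfies $\rho$, we can extend $\mu$ to the existential variables so that $\mu(head(\rho))\in I$.

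*The head.* Put

$$g_i(\pi(\hat h(t)))=\mu(t)\qquad\text{for each term }t\text{ of }head(\rho). \tag{2}$$

We check that (2) is consistent and fixes the constants. If $\pi(\hat h(t))$ is a constant, then $t$ is either that constant or a frontier variable mapped to it, and by (1) $\mu(t)$ is that same constant.

Now suppose that two distinct variables $t,t'$ of the head give the same null $u=\pi(\hat h(t))=\pi(\hat h(t'))$. Neither variable is existential. Indeed, the root label $Z_k$ of $\hat h(Z)$ differs by its variable from the root labels given to the other existential variables, and by its colour from those of the frontier values. So $t$ and $t'$ are frontier variables whose values have the same origin. By Lemma 4.1(2) they occur in a common body atom $\beta$, and (1) gives $\mu(t)=g_\beta(u)=\mu(t')$.

Thus $g_i$ is well defined, and $g_i(\pi(\alpha_i))=\mu(head(\rho))\in I$.

*The pinned terms.* Let $u$ be a pinned null of $\pi(\alpha_i)$. If $u=\pi(h(X))$ for a frontier variable $X$, choose a body atom $\beta$ containing $X$. Then $g_i(u)=g_\beta(u)=f(u)$ by (2), (1) and the induction hypothesis. Otherwise $u=\pi(\hat h(Z))$ for an existential variable $Z$. By Lemma 3.2, $f(u)$ is not yet defined, and we set $f(u)=g_i(u)$. ∎

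### 4.3 The main result

**Theorem 4.1.** *Let $\Sigma$ be shy, and let $q$ be a UBCQ with at most $n$ variables in each disjunct. If $M\models q$, then $D\cup\Sigma\models q$.*

*Proof.* Let $\eta$ be a homomorphism from a disjunct $\psi$ of $q$ to $M$. Take as $K$ the set of root colours of the nulls occurring in $\eta(\psi)$. Then $|K|\le n$, and every term of $\eta(\psi)$ is pinned.

Let $I$ be any model of $D\cup\Sigma$, and apply Lemma 4.2 with this $K$. For each atom $\alpha_i\in\eta(\psi)$ we get $f(\pi(\alpha_i))=g_i(\pi(\alpha_i))\in I$. Hence $f\circ\pi\circ\eta$ is a homomorphism from $\psi$ to $I$. ∎

*Proof of Theorem 1.1.* If $q$ holds in all models, it holds in the finite ones. Conversely, assume $D\cup\Sigma\models_{\mathsf{fin}}q$, and choose $n\ge1$ at least as large as the number of variables in any disjunct of $q$. By Proposition 3.1, $M$ is a finite model, so $M\models q$. Theorem 4.1 then gives $D\cup\Sigma\models q$. ∎

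The model $M$ depends on the query only through $n$. By the count in Proposition 3.1, its size is polynomial in that of $D$ when $\Sigma$ and $n$ are fixed.

## 5 Finite controllability of sticky ontologies

This section is not needed for Theorem 1.1. It shows that the tools of Section 3 also prove the result on which the earlier proof depended.

The *marked* variables of $\Sigma$ form the least set that contains:

- each variable occurring in the body of a rule but not in its head;
- each variable occurring in a head at a position where some body has a marked variable.

The ontology is *sticky* if no marked variable occurs more than once in a body (Calì et al. 2012). In a joinless ontology no variable is repeated in a body, so joinless ontologies are sticky.

Call a position *immortal* if no body has a marked variable at it. By definition, an unmarked body variable occurs in the head of its rule, and does so only at immortal positions.

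**Theorem 5.1** (Gogacz and Marcinkowski 2017). *Sticky ontologies are finitely controllable.*

*Proof.* Let $M$, $K$ and $\pi$ be as in Section 3, and let $I$ be a model of $D\cup\Sigma$. Call an atom *safe* if all its terms at immortal positions are pinned. This depends only on the pruned atom. We construct a map $f$ fixing the constants and, for each safe $\alpha\in M$, an atom $\alpha^*\in I$ with the same predicate, such that

$$\alpha^*[l]=f(\pi(\alpha[l]))\qquad\text{whenever }\alpha[l]\text{ is pinned.} \tag{3}$$

We treat the safe atoms in list order, defining $f$ on the pinned terms of their prunings as we go. If $\alpha_i\in D$, put $\alpha_i^*=\alpha_i$. If $\pi(\alpha_i)=\pi(\alpha_j)$ with $j<i$, then $\alpha_j$ is safe, and we put $\alpha_i^*=\alpha_j^*$.

Otherwise $\alpha_i$ is new and is produced by some $(\rho,h)$. Since $\alpha_i$ is safe, $h(X)$ is pinned for every unmarked body variable $X$. Body variables at immortal positions are unmarked, so $h(\beta)$ is safe for each $\beta\in body(\rho)$. Put $\mu(X)=h(\beta)^*[l]$ whenever $\beta[l]=X$. A variable with several occurrences is unmarked, so by (3) each occurrence gives the same value $f(\pi(h(X)))$. Constants are preserved by (3) as well. Hence $\mu(\beta)=h(\beta)^*\in I$ for every $\beta$.

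Extend $\mu$ so that $\mu(head(\rho))\in I$, and let $\alpha_i^*$ be this atom. Condition (3) holds at the positions of constants and frontier variables. For each existential $Z$ with $\hat h(Z)$ pinned, set $f(\pi(\hat h(Z)))=\mu(Z)$. This is possible because these trees are pairwise distinct and, by Lemma 3.2, not yet in the domain of $f$.

Finally, given a homomorphism $\eta$ from a disjunct $\psi$ with at most $n$ variables to $M$, choose $K$ as in Theorem 4.1. Every $\alpha\in\eta(\psi)$ has only pinned terms, so it is safe and $f(\pi(\alpha))=\alpha^*\in I$. Thus $I\models\psi$, and we conclude as for Theorem 1.1. ∎

## 6 Related work

The question of finite controllability for inclusion dependencies goes back to Johnson and Klug (1984). Rosati (2006; 2011) answered it with his *finite chase*, which Bárány et al. (2014) generalized to the guarded fragment. The idea of using truncated Skolem terms as nulls, with extra indices to keep nearby terms apart, comes from those works, and Definition 3.1 is a version of it. What we add is the analysis by pruning, in Lemmas 3.1, 3.2 and 4.2. It does not require the chase to be tree-like, and so it applies to rules that form Cartesian products.

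Gogacz and Marcinkowski (2017) handle such products by tracing "family patterns" among the terms of an atom and studying a sequence of finite quotients of the chase. The term *immortal* is theirs. In a companion paper (Gogacz and Marcinkowski 2013), they colour the chase to keep short cycles out of its quotients. The idea of restricting attention to the few colours met by a small pattern, on which the structure has bounded depth, is borrowed from the low tree-depth colourings used by Nešetřil and Ossona de Mendez (2008) for restricted homomorphism dualities.

To our knowledge, the only earlier proof of Theorem 1.1 is that of Amendola et al. (2017), also presented in Amendola et al. (2018). The list in Definition 3.1 is a well-supported ordering in their sense. Lemma 4.1 restates for $M$ the property of the ordinary chase that shyness was designed to guarantee (Leone et al. 2012). We have reproved it here, and no result of the works above enters our proofs.

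## 7 Conclusion

Finite controllability of shy ontologies follows from one explicit finite model and one induction along its construction. The model and the two pruning lemmas make sense for every ontology. The syntactic class matters only when a rule application is replayed in another model, where its joins must be preserved. Shyness confines joins between atoms to constants, while stickiness keeps joined values at immortal positions, where they are pinned.

Some restriction on joins is necessary, since even rule sets with universal models of bounded treewidth need not be finitely controllable (Ostropolski-Nalewaja and Thomazo 2026). It would be interesting to know how far pruning reaches towards the open conjecture that bounded derivation depth implies finite controllability (Gogacz and Marcinkowski 2013; Larroque et al. 2026).
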